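\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\rm(\roman*)}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Solid lines and automorphism groups of Matsuo algebras in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

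\begin{abstract}
We classify the solid lines of the finite-dimensional Matsuo algebras with parameter $\tfrac12$ in characteristic $3$, and we determine which of these algebras have a finite automorphism group. This is the characteristic left open in Desmet's work on questions of Gorshkov, Shpectorov and Staroletov. As an application, we find a Matsuo algebra with an infinite automorphism group and no solid lines. We also compute the identity component of the automorphism group scheme for a class of reflection groups over $\F_3$.
\end{abstract}

\section{Introduction}

Matsuo algebras are commutative non-associative algebras attached to $3$-transposition groups, or equivalently to Fischer spaces. They arose in the theory of vertex operator algebras \cite{Matsuo}, and they are basic examples of the axial algebras of Jordan type $\eta$ of Hall, Rehren and Shpectorov \cite{HRS}. For $\eta=\tfrac12$ they can have continuous symmetries. Gorshkov, Shpectorov and Staroletov \cite{GSS} call the subalgebra generated by two axes \emph{solid} if all its primitive idempotents are axes of the ambient algebra. They observed that the Matsuo algebra of $3^3{:}S_4$ has both solid and non-solid lines, and they asked where solid lines occur in Matsuo algebras \cite[Questions 7.3--7.5]{GSS}.

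Desmet \cite{DesAut} answered this for Matsuo algebras in characteristic different from $3$. There, solid lines and non-zero derivations exist only for the symmetric groups and for the groups $3^n{:}W$, with $W$ a simply laced Weyl group. He left characteristic $3$ open, noting that the derivation algebras become much larger and that new techniques are needed. Two results were known in this characteristic. Yabe \cite{Yabe}, completing work of De Medts and Rehren \cite{DMR}, found the Matsuo algebras that are Jordan algebras, and Desmet \cite{DesAut} showed that derivations vanish along subspaces of type $D_4$.

Throughout, $\F$ is a field of characteristic $3$, and $\Pi$ is a finite connected Fischer space with at least one line. We write $G$ for its $3$-transposition group with trivial centre, $M$ for its Matsuo algebra over $\F$ with parameter $\tfrac12$, and $\bAut(M)$ for the automorphism group scheme. We prove three results.

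\begin{theorem}\label{thm:solid}
A line $L$ of $\Pi$ is solid if and only if $\Pi$ is of symmetric type or the lines in the orbit $L^G$ are pairwise disjoint.
\end{theorem}

\begin{theorem}\label{thm:finite}
Let $\{a,b,c\}$ be a line of $\Pi$. There is a derivation $d$ of $M$ such that $b$ has a non-zero coefficient in $d(a)$ if and only if this line lies in no subspace of type $D_4$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\bAut(M)$ is finite;
\item $\Der(M)=0$;
\item every line of $\Pi$ lies in a subspace of type $D_4$;
\item $\Pi$ is not of symmetric type and $O_3(G)=1$.
\end{enumerate}
\end{theorem}

The third result concerns spaces $\Pi(\Phi,A)$ built from a system $\Phi$ of roots over $\F_3$ and an elementary abelian group $A$ of order $3^h>1$ (Definition~\ref{def:roots}). They include the affine spaces over $\F_3$, the spaces of the groups $3^{rh}{:}W$, and the analogous extensions of orthogonal groups over $\F_3$. Let $\Lambda\cong\F_3^r$ be the root module of $\Phi$. Let $R=\F[A]$, let $\bU$ be the group of unitary units of augmentation $1$ in $R$, and let $\bAut(R,-)$ be the group of automorphisms of $R$ that commute with its standard involution.

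\begin{theorem}\label{thm:explicit}
Let $\Pi=\Pi(\Phi,A)$ and $\bH=\Hom(\Lambda,\bU)\rtimes\bAut(R,-)$. Then $\bAut(M)$ is smooth.
\begin{enumerate}
\item If $\Phi$ is not of symmetric type, then $\bAut(M)^\circ=\bH$, of dimension $(r+h)(3^h-1)/2$.
\item If $\Phi$ is of symmetric type, then $\bAut(M)^\circ\cong\mathbb{G}_a^{r+h}\rtimes\bH$, of dimension $(r+h)(3^h+1)/2$.
\end{enumerate}
\end{theorem}

For instance, the automorphism group of the Matsuo algebra of $3^3{:}S_4$ has dimension $8$. Outside the class in Theorem~\ref{thm:explicit}, for example for non-affine Hall triple systems, we determine whether $\bAut(M)$ is finite, but we do not compute its dimension or decide whether it is smooth.

We outline the proofs. A line is \emph{horizontal} if it lies in a dual affine plane, and \emph{vertical} otherwise. In Section~\ref{sec:horizontal} we solve the equations for a derivation along the horizontal lines of wreath product subspaces. We also show that only extensions of symmetric groups have horizontal lines outside all subspaces of type $D_4$.

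For Theorem~\ref{thm:solid} (Section~\ref{sec:solid}) we use the criterion of \cite{DesSolid} that a line is solid exactly when its associator is a derivation. A vertical line can be transported along the edges of the collinearity graph, and the criterion says that transport around every triangle is trivial. Since this graph is simply connected, the local condition becomes a statement about the whole orbit.

For Theorem~\ref{thm:finite} (Section~\ref{sec:finite}) we attach a derivation to every homomorphism from a normal $3$-subgroup of $G$ to $\F$. For a minimal normal subgroup, either there is a solid line or these derivations integrate to additive groups of automorphisms. As a result, an infinite automorphism group need not come from solid lines (Example~\ref{ex:unitary}), in contrast with all other odd characteristics. Theorem~\ref{thm:explicit} is proved in Section~\ref{sec:explicit} by a dimension count.

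\section{Preliminaries}

\subsection{Fischer spaces}
A \emph{Fischer space} is a partial linear space with three points on each line, in which two intersecting lines generate a dual affine plane of order $2$ or an affine plane of order $3$. For distinct points we write $a\sim b$ if they are collinear and $a\perp b$ otherwise, and we put $a^\perp=\{x\mid x\perp a\}$. If $a\sim b$, then $a\circ b$ is the third point on their line. We set $a\circ a=a$.

The map that fixes $a^\perp$ pointwise and sends every other point $x$ to $a\circ x$ is an automorphism of $\Pi$. These involutions are distinct, and they form a class of $3$-transpositions generating $G$. We identify a point with its involution, so that $x^a=axa$, and $ab$ always denotes a product in $G$. The space $\Pi$ is of \emph{symmetric type} if its points are the transpositions of $S_n$ for some $n\geq3$. A subspace is of \emph{type $D_4$} if it is isomorphic to the space of reflections of $W(D_4)$.

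A \emph{cell} is an equivalence class for the relation $a^\perp=b^\perp$. Cells are subspaces in which any two points are collinear. For $a\sim b$ put
\[
\Delta(a,b)=\{x\mid x\perp a,\ x\sim b\}.
\]
The line through $a$ and $b$ is horizontal if and only if $\Delta(a,b)\neq\emptyset$. So the vertical lines are the lines contained in a cell. We need the following standard facts, see \cite{Aschbacher,CH,Fischer}.

\begin{lemma}\label{lem:standard}\leavevmode
\begin{enumerate}
\item Each $a^\perp$ is a subspace, so it contains $0$, $1$ or $3$ points of any line.
\item If $E$ is a line or an affine plane, the products $xy$ with $x,y\in E$ generate a $3$-group.
\item The products of two points in a common cell generate a normal $3$-subgroup $T$ of $G$ whose orbits are the cells. The orbits of any normal $3$-subgroup lie inside cells.
\item The cells and the images of the horizontal lines form a Fischer space $\overline\Pi$ without vertical lines.
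\end{enumerate}
\end{lemma}

Two distinct points are \emph{twins} if they are collinear with the same points.

\begin{theorem}[Fischer \cite{Fischer}, see also \cite{Aschbacher,CH}]\label{thm:fischer}
Suppose that $\Pi$ has no vertical lines and no twins, and is not of symmetric type. Then one of the following holds.
\begin{enumerate}
\item $G$ has rank $3$ on the points, and $\Pi$ is the space of $\mathrm{Sp}_{2m}(2)$ or $\mathrm{O}^\pm_{2m}(2)$ with $m\geq3$, of $\mathrm{SU}_m(2)$ with $m\geq4$, of a reflection class of an orthogonal group over $\F_3$ in dimension at least $5$, or of $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$ or $\mathrm{Fi}_{24}$.
\item $G=\mathrm{P}\Omega_8^+(q){:}S_3$ with $q\in\{2,3\}$. Then $\Pi$ is the disjoint union of three subspaces as in {\rm(i)}, and points in different parts are collinear.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:simplyconnected}
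The collinearity graph of $\Pi$, with all triangles filled in, is simply connected.
\end{lemma}
\begin{proof}
It suffices to shorten every walk $w\sim x\sim y\sim z$ by a homotopy. This is clear if $w\notin y^\perp$ or $x\notin z^\perp$. Otherwise $x\circ y$ is collinear with all four points by Lemma~\ref{lem:standard}(i), and the walk is homotopic to $w\sim x\circ y\sim z$.
\end{proof}

\subsection{Matsuo algebras and their derivations}
The algebra $M$ has the points of $\Pi$ as a basis. Since $\tfrac14=1$ in $\F$, its product is
\[
a\cdot b=\begin{cases}0&\text{if }a\perp b,\\ a+b-a\circ b&\text{otherwise.}\end{cases}
\]
Define a $G$-invariant bilinear form by $(a,b)=0$ if $a\perp b$ and $(a,b)=1$ otherwise. Then
\begin{equation}\label{eq:adjoint}
a\cdot v=v-v^a+(a,v)a\qquad\text{for all }v\in M.
\end{equation}
For a linear map $d\colon M\to M$, we write $\delta(a,x)$ for the coefficient of the point $x$ in $d(a)$. The next lemma is a characteristic $3$ form of the relations in \cite[Section 3]{DesAut}.

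\begin{lemma}\label{lem:equations}
A linear map $d$ is a derivation of $M$ if and only if
\begin{align}
d(a)^a&=-d(a)&&\text{for all }a,\tag{D0}\label{D0}\\
d(a\circ b)&=d(a)^b+d(b)^a-(b,d(a))b-(a,d(b))a&&\text{for }a\sim b,\tag{D1}\label{D1}\\
0&=d(a)-d(a)^b+d(b)-d(b)^a&&\text{for }a\perp b.\tag{D2}\label{D2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:adjoint}, the Leibniz rule for $a\cdot a$ reads $d(a)+d(a)^a=(a,d(a))a$. Pairing with $a$ gives $(a,d(a))=0$, so this rule is equivalent to \eqref{D0}. For $a\sim b$ the Leibniz rule is \eqref{D1}. For $a\perp b$, equation \eqref{D0} gives $(b,d(a))=(a,d(b))=0$, and the rule becomes \eqref{D2}.
\end{proof}

By \eqref{D0}, we can only have $\delta(a,x)\neq0$ if $x\sim a$. We call $d$ \emph{vertical} if each $d(a)$ lies in the span of the cell of $a$. If such a map satisfies \eqref{D0}, then the coefficients of $d(a)$ sum to zero. Hence $(b,d(a))=0$ for all $b$, and \eqref{D2} is automatic. So a vertical map is a derivation if and only if it satisfies \eqref{D0} and
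\begin{equation}\label{D1v}
d(a\circ b)=d(a)^b+d(b)^a\qquad\text{for }a\sim b.\tag{D1$'$}
\end{equation}

A line of $\Pi$ is \emph{solid} if, over an algebraic closure of $\F$, all primitive idempotents in its span are axes of Jordan type $\tfrac12$ of $M$. Put $D_{a,b}(v)=a\cdot(b\cdot v)-b\cdot(a\cdot v)$.

\begin{theorem}[{\cite[Theorem 1.2]{DesSolid}}]\label{thm:criterion}
A line $\{a,b,c\}$ is solid if and only if $D_{a,b}$ is a derivation of $M$.
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $L=\{a,b,c\}$ be a line.
\begin{enumerate}
\item $D_{a,b}(a)=b-c$.
\item If $L$ is solid, then $\bAut(M)$ is not finite.
\item If $\Pi$ is of symmetric type, then $L$ is solid.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is a direct computation. For (ii), the elements $a_\lambda=a+\lambda(c-b)-\lambda^2(a+b+c)$ are primitive idempotents, and hence axes. The Miyamoto involution of $a_\lambda$ maps $a$ to $a_{2\lambda}$ \cite[Section 3.3]{DesSolid}, so there are infinitely many automorphisms over an algebraic closure. For (iii), the map $(i\,j)\mapsto\tfrac12(e_i-e_j)(e_i-e_j)^{\mathsf T}$ embeds $M$ in the Jordan algebra of symmetric matrices, as in \cite{DMR}. So $D_{a,b}$ is a derivation.
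\end{proof}

\section{Horizontal lines}\label{sec:horizontal}

\subsection{Wreath product subspaces}
Let $A$ be a finite abelian group of exponent $2$ or $3$, written additively, and let $n\geq4$. Put $\Omega=\{1,\dots,n\}\times A$. We call $i$ the \emph{index} of $u=(i,g)$, and we write $u+t=(i,g+t)$. For $u,v\in\Omega$ with different indices, let $[u,v]$ be the permutation of $\Omega$ that interchanges $u+t$ and $v+t$ for all $t\in A$. These permutations are the points of a Fischer space $W(A,n)$. The space $W(\Z/2,4)$ is the space of type $D_4$.

\begin{lemma}\label{lem:wreath}
Suppose that $W(A,n)$ is a subspace of $\Pi$, and let $d\in\Der(M)$. Then there are $\mu_1,\dots,\mu_n\in\F$ and $\lambda\in\Hom(A,\F)$ such that
\[
\delta([u,v],[v,w])=\mu_i-\mu_j+\lambda(g-g')
\]
whenever $u=(i,g)$, $v=(j,g')$ and $w$ have distinct indices.
\end{lemma}
\begin{proof}
Write $\delta(u,v;w)$ for the left-hand side. It is invariant under simultaneous translation, and it is antisymmetric in $u,v$ by \eqref{D0}. Let $u,v,w,z$ have distinct indices $i,j,k,l$, and let $0\neq t\in A$. Take the coefficients of $[w,z]$ and $[v+t,w]$ in \eqref{D1} for the points $[u,v],[v,w]$. Take also the coefficient of $[v,w]$ in \eqref{D2} for $[u,v],[w,z]$. We obtain
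\begin{gather}
\delta(u,w;z)=\delta(u,v;z)+\delta(v,w;z),\label{eq:wa}\\
\delta(u,w;v+t)=\delta(u,v;w+t)+\delta(v,w;u+t),\label{eq:wb}\\
\delta(u,v;w)-\delta(u,v;z)+\delta(z,w;v)-\delta(z,w;u)=0.\label{eq:wc}
\end{gather}
By \eqref{eq:wa}, $\delta(\cdot,\cdot\,;z)$ is a $1$-cocycle on a join of $n-1\geq3$ non-empty sets, which is simply connected. So $\delta(u,v;z)=F(u,z)-F(v,z)$ for some function $F$, and we can choose $F$ to be invariant under simultaneous translation.

We first make $F$ antisymmetric. With $S(u,w)=F(u,w)+F(w,u)$, equation \eqref{eq:wc} reads
\[
S(u,w)-S(v,w)=S(u,z)-S(v,z).
\]
Hence $S(u,w+t)-S(u,w)$ is independent of $u$. By translation invariance it depends only on $k$ and $t$; call it $\ell_k(t)$. Translating both arguments gives $\ell_i+\ell_k=0$ for all $i\neq k$, so all $\ell_k$ vanish. Thus $S(u,w)=S_{ik}$ depends only on the indices, and $S_{ik}+S_{jl}=S_{il}+S_{jk}$. It follows that $S_{ik}=\kappa_i+\kappa_k$, where $\kappa_i=\tfrac12(S_{ij}+S_{ik}-S_{jk})$. After replacing $F(u,w)$ by $F(u,w)-\kappa_k$, we may assume that $F(u,w)=-F(w,u)$.

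Put $F_t(u,v)=F(u+t,v)+F(u-t,v)$. Then \eqref{eq:wb} becomes
\begin{equation}\label{eq:wd}
F_t(u,v)+F_t(v,w)+F_t(w,u)=0.
\end{equation}
Now $F_t(u+t,v)-F_t(u,v)$ equals $F(u,v)-F(u+t,v)$ if $t$ has order $3$, and twice this if $t$ has order $2$. Comparing \eqref{eq:wd} with the same equation for $v-t$ in place of $v$ therefore gives
\[
F(u+t,v)-F(u,v)=F(v,w)-F(v-t,w).
\]
The right-hand side does not involve $u$, and the left-hand side does not involve $w$. By translation invariance, both equal a scalar $\lambda(t)$ that depends only on $t$. Clearly $\lambda$ is additive. Then $F_t=2F$, so \eqref{eq:wd} says that $F$ is a cocycle. Consequently $\delta(u,v;w)=F(u,v)$, and $F(u,v)$ has the stated form.
\end{proof}

We recover a result of Desmet \cite[Section 4.1]{DesAut}.

\begin{corollary}\label{cor:D4}
If $a\sim b$ lie in a subspace of type $D_4$, then $\delta(a,b)=0$ for every derivation of $M$.
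\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:wreath} with $A=\{0,t\}$, so that $\lambda=0$. The points $[u,v]$ and $[u+t,v]$ are not collinear. The coefficient of $[v,w]$ in \eqref{D2} for these two points is $4(\mu_i-\mu_j)$, so $\mu_i=\mu_j$.
\end{proof}

\subsection{Lines in no subspace of type $D_4$}
The line through $a$ and $b$ lies in a subspace of type $D_4$ if and only if $\Delta(a,b)$ contains two points $x\perp x'$. Indeed, $a,b,x,x'$ then satisfy the Coxeter relations of type $D_4$. No two reflections are identified, since every pair of reflections in $W(D_4)$ is conjugate to a pair of simple reflections. The converse is clear.

\begin{proposition}\label{prop:structure}
If a horizontal line of $\Pi$ lies in no subspace of type $D_4$, then $\overline\Pi$ is the space of $S_n$ for some $n\geq4$.
\end{proposition}
\begin{proof}
The condition on $\Delta(a,b)$ passes to $\overline\Pi$, so we may assume that $\Pi=\overline\Pi$. Let $L=\{a,b,c\}$ be the given line.

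Suppose first that $\Pi$ has twins. By transitivity, $a$ has a twin $a'$. Then $a'\in\Delta(a,b)$, and $a'\perp x$ for every other $x\in\Delta(a,b)$. So $\Delta(a,b)=\{a'\}$, and every point $p$ has a unique twin $p'$. The dual affine plane $P$ generated by $a,b,a'$ is $\{a,b,c,a',b',c'\}$, and $\{a',b',c'\}$ is not a line.

If $\Pi\neq P$, some point $y\notin P$ is collinear with a point of $P$, and hence with a point of $L$. Since $y\notin\Delta(a,b)$, and likewise for the other pairs in $L$, the point $y$ is collinear with all of $L$. For $p\in L$, the points $p^y=y^p$ and $p^{y'}=(y')^p$ are twins, so $p^{yy'}=p'$. Thus $yy'$ maps $L$ to $\{a',b',c'\}$, a contradiction. Hence $\Pi=P$ is the space of $S_4$.

Now suppose that there are no twins and that $\Pi$ is not of symmetric type. We apply Theorem~\ref{thm:fischer}. In case (i), $G$ is transitive on lines, and $\Pi$ contains the space of $\mathrm{O}_6^-(2)\cong W(E_6)$ or of $\mathrm{SU}_4(2)$. The former has a subspace of type $D_4$. So does the latter, because an isotropic point outside a totally isotropic line is perpendicular to only one of the five points of that line. Hence every line lies in a subspace of type $D_4$.

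In case (ii), this argument covers the lines inside one of the three parts. If $a$ and $b$ lie in different parts, choose $x,x'$ in the part of $a$ such that $a,x,x'$ are pairwise non-collinear. Then $x,x'\in\Delta(a,b)$. In both cases we contradict the choice of $L$.
\end{proof}

Suppose that $\overline\Pi$ is the space of $S_n$ with $n\geq4$, and label the cells by the pairs $\{i,j\}$. Let $s_i\in M$ be the sum of all points in the cells $\{i,k\}$ with $k\neq i$.

\begin{lemma}\label{lem:horizontal}
In this situation, assume that $\Pi$ has vertical lines. For each point $x$ in the cell $\{i,j\}$, let scalars $f_{ij}(x)=-f_{ji}(x)$ be given. Assume that $f_{ij}$ sums to zero on each line inside this cell, and that $f_{ik}(x\circ y)=f_{ij}(x)+f_{jk}(y)$ for $y$ in the cell $\{j,k\}$, $k\neq i$. Then
\[
d_f(x)=f_{ij}(x)(s_j-s_i)
\]
defines a derivation of $M$.
\end{lemma}
\begin{proof}
The size of a cell is divisible by $3$, so $(x,s_i)=0$ for all $x$ and $i$. A point in the cell $\{i,j\}$ permutes $s_1,\dots,s_n$ as the transposition $(i\,j)$. This gives \eqref{D0} and \eqref{D2}. The two assumptions on $f$ are exactly \eqref{D1} for vertical and for horizontal lines.
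\end{proof}

\section{Proof of Theorem \ref{thm:solid}}\label{sec:solid}

\subsection{The horizontal case}

\begin{proposition}\label{prop:horsolid}
A horizontal line is solid if and only if $\Pi$ is of symmetric type.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{lem:basic}(iii). Conversely, let $\{a,b,c\}$ be horizontal and solid, so that $d=D_{a,b}$ is a derivation. By Lemma~\ref{lem:basic}(i) and Corollary~\ref{cor:D4}, the line lies in no subspace of type $D_4$. By Proposition~\ref{prop:structure}, it remains to exclude vertical lines.

If they exist, then $\Delta(a,b)$ contains a vertical line $\{x,x',x''\}$, since it is a non-empty union of cells. For $y\in\Delta(a,b)$ we have
\[
d(y)=a\cdot(b\cdot y)=b-c-b\circ y+a\circ(b\circ y).
\]
These are four distinct points of the dual affine plane $P_y$ generated by $a,b,y$. Such a plane contains at most one point of each cell. So $x'\notin P_x$, whence $b\circ x'\notin P_x$ and $\delta(x,b\circ x')=0$. Likewise $\delta(x',b\circ x)=0$. The coefficient of $b$ in \eqref{D1} for $x,x'$ now gives $\delta(x'',b)=0$. But $\delta(x'',b)=1$.
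\end{proof}

\subsection{The vertical case}
Let $L=\{a,b,c\}$ be vertical, and put $\rho=ab\in T$. The group $\langle\rho\rangle$ depends only on $L$, and it fixes $a^\perp$ pointwise. If $x\notin a^\perp$, then $L$ and $x$ generate either $L$ or an affine plane, on which $\rho$ acts as a translation along $L$. So
\[
L(x)=\{x,x^\rho,x^{\rho^{-1}}\}
\]
is the line through $x$ parallel to $L$, and $L(x)=L^{p\circ x}$ for every $p\in L$.

\begin{lemma}\label{lem:local}
The vertical line $L$ is solid if and only if
\begin{equation}\label{C}
z^{y\rho y}=z^{\rho^{-1}}\quad\text{whenever $y\sim z$ and the line through $y,z$ misses $a^\perp$.}\tag{C}
\end{equation}
\end{lemma}
\begin{proof}
Since $(a,\cdot)=(b,\cdot)$, equation \eqref{eq:adjoint} gives
\[
a\cdot(b\cdot v)=v-v^a-v^b+v^{ba}+(a,v)(a+b-c).
\]
Hence $d=-D_{a,b}$ is given by $d(v)=v^\rho-v^{\rho^{-1}}$. This map is vertical and satisfies \eqref{D0}. By Theorem~\ref{thm:criterion}, we must decide when $d(z)=d(x)^y+d(y)^x$ for all lines $\{x,y,z\}$.

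If $y\perp a$, then $d(y)=0$ and $y$ commutes with $\rho$, so the equation holds. The same is true if $x\perp a$. If $z\perp a$, then $d(z)=0$ and $d(y)=d(x)^z$. Thus $d(y)^x=d(x)^{xy}=-d(x)^y$, and the equation holds again.

If the line misses $a^\perp$, then each of $d(z)$, $d(x)^y$ and $d(y)^x$ has the form $p-z\circ p$, with $p$ equal to $z^\rho$, $z^{y\rho y}$ and $z^{x\rho x}$ respectively. In characteristic $3$ the equation then holds if and only if $d(x)^y=d(y)^x=-d(z)$. This is \eqref{C}.
\end{proof}

\begin{proposition}\label{prop:spread}
Condition \eqref{C} holds if and only if the lines in $L^G$ are pairwise disjoint.
\end{proposition}
\begin{proof}
Assume \eqref{C}. By conjugation it holds for every $\ell\in L^G$. For $p\in\ell$ and $q\sim p$, we regard $\ell(q)\in L^G$ as the transport of $\ell$ from $p$ to $q$. Clearly $\ell(q)(p)=\ell$. We claim that
\begin{equation}\label{eq:flat}
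\ell(q)(z)=\ell(z)\qquad\text{if $p,q,z$ are pairwise collinear.}
\end{equation}
We may take $\ell=L$ and $p=a$. With $y=a\circ q$, the left-hand side is the orbit of $z$ under $y\rho y$. If $z=y$, then $z^{y\rho y}=z^{\rho^{-1}}$. If $z\perp y$, then $y$ fixes the cell of $z$ pointwise, so $z^{y\rho y}=z^\rho$. If $z\sim y$, then $y$ and $z$ are collinear with $a$, and so is $z^y$, because $z\sim q=a^y$. Thus \eqref{C} applies. This proves \eqref{eq:flat}.

By Lemma~\ref{lem:simplyconnected}, transporting $L$ from $a$ to a point $x$ gives a line $L_x$ that does not depend on the walk. If $y\sim x$, then $(L_x)^y=L_x(x^y)=L_{x^y}$. If $y=x$ or $y\perp x$, then $(L_x)^y=L_x$. So the lines $L_x$ make up the whole orbit $L^G$. Finally, $x\in L_p$ implies $L_x=L_p(x)=L_p$. Hence these lines are pairwise disjoint.

Conversely, assume that the lines in $L^G$ are pairwise disjoint, and let $y,z$ be as in \eqref{C}. Then $a,y,z$ generate a line or an affine plane $E$. Let $H$ be the $3$-group generated by the products of two points of $E$. For $p\in E$ put $\sigma_p=a(a\circ p)\in H$. This element acts as a translation on the subspace generated by $L$ and $p$, so it maps the pair $(a,a^\rho)$ to $(p,p^\rho)$.

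Put $\sigma=ay$ and $p=z^{\sigma^{-1}}$. Then $\sigma_p\sigma$ maps $(a,a^\rho)$ to $(z,z^{\sigma^{-1}\rho\sigma})$. The element $\sigma_p\sigma\sigma_z^{-1}\in H$ fixes $a$, so it stabilizes $L$ by our assumption. Being a $3$-element, it fixes $L$ pointwise. Therefore $z^{\sigma^{-1}\rho\sigma}=z^\rho$. Since $\sigma^{-1}\rho\sigma=y\rho^{-1}y$, the elements $y\rho^{-1}y$ and $\rho$ move $z$ along the same line in the same direction. Their inverses do so as well, which is \eqref{C}.
\end{proof}

A horizontal line is conjugate to the other lines of a dual affine plane containing it, and it meets them. So Propositions~\ref{prop:horsolid} and~\ref{prop:spread} and Lemmas~\ref{lem:basic}(iii) and~\ref{lem:local} prove Theorem~\ref{thm:solid}.

\begin{corollary}\label{cor:existence}
The space $\Pi$ has a solid line if and only if it is of symmetric type or $G$ has a normal $3$-subgroup whose orbits on points have size $3$.
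\end{corollary}
\begin{proof}
Suppose that the lines in $L^G$ are pairwise disjoint. Then $L$ is vertical, and each conjugate of $\rho$ stabilizes every line in $L^G$. So these lines are the orbits of $\langle\rho^G\rangle\leq T$. Conversely, let $N$ be a normal $3$-subgroup with orbits of size $3$. If $x\neq x'$ lie in one orbit, then $xx'\in N$, so $x\sim x'$ and the orbit contains $x^{xx'}=x\circ x'$. Hence the orbits are disjoint lines permuted by $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

\begin{lemma}\label{lem:character}
Let $N$ be a normal $3$-subgroup of $G$, and let $\chi\colon N\to(\F,+)$ be a homomorphism. Then
\[
d_\chi(x)=\sum_{x'\in x^N}\chi(xx')\,x'
\]
defines a vertical derivation of $M$.
\end{lemma}
\begin{proof}
We have $xx'\in N$ for $x'\in x^N$, and $d_\chi$ is vertical by Lemma~\ref{lem:standard}(iii). Equation \eqref{D0} holds because $x(x')^x=(xx')^{-1}$.

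Let $\{x,y,z\}$ be a line, let $z'\in z^N$, and put $s=zz'$. The coefficient of $z'$ in \eqref{D1v} is the equation $\chi(s)=\chi(s^x)+\chi(s^y)$. Put $\sigma=zy$. Since $z'$ lies in the cell of $z$, the element $z'y=s^{-1}\sigma$ has order dividing $3$, as does $\sigma$. Expanding $(s^{-1}\sigma)^3=1$ gives
\[
\chi(s)+\chi(s^{\sigma})+\chi(s^{\sigma^{-1}})=0.
\]
As $z$ inverts $s$ and $\sigma^{-1}=zx$, we have $s^\sigma=(s^y)^{-1}$ and $s^{\sigma^{-1}}=(s^x)^{-1}$. The equation follows.
\end{proof}

\begin{proposition}\label{prop:infinite}
If $O_3(G)\neq1$, then $\bAut(M)$ is not finite.
\end{proposition}
\begin{proof}
Let $N\leq O_3(G)$ be a minimal normal subgroup of $G$, so that $N$ is elementary abelian. For each point $x$ we have $N=A_x\times C_N(x)$, where $A_x$ consists of the elements inverted by $x$. The map $t\mapsto x^t$ is a bijection from $A_x$ to $x^N$. The order $3^h$ of $A_x$ does not depend on $x$, and $h\geq1$. If $h=1$, we conclude by Corollary~\ref{cor:existence} and Lemma~\ref{lem:basic}(ii).

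Let $h\geq2$. Choose $\chi\in\Hom(N,\F)$ that is non-zero on some $A_x$, and put $d=-d_\chi\neq0$. Since $xx^t=t^{-1}$ for $t\in A_x$, we have $d(x)=\sum_{t\in A_x}\chi(t)x^t$. We will use that a polynomial function of degree at most $2$ sums to zero over an affine space of dimension $h\geq2$ over $\F_3$.

We claim that $d(x)\cdot d(y)=0$ for all points $x,y$. This is clear if $x\perp y$. Otherwise put $z=x\circ y$. For $t\in A_x$ and $t'\in A_y$ we have $x^t\circ y^{t'}=z^{t^y(t')^{-1}}$. As $\chi$ sums to zero over $A_x$ and over $A_y$, we get
\[
d(x)\cdot d(y)=-\sum_{t\in A_x}\sum_{t'\in A_y}\chi(t)\chi(t')\,z^{t^y(t')^{-1}}.
\]
The point $z^{t^y(t')^{-1}}$ is determined by the projection of $t^y(t')^{-1}$ to $A_z$. This projection is a surjective homomorphism $A_x\times A_y\to A_z$, so its fibres are affine spaces of dimension $h$. The claim follows. In the same way, $d^2(x)=\sum_{t,t'\in A_x}\chi(t)\chi(t')x^{tt'}=0$.

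It follows that $\lambda\mapsto\id+\lambda d$ embeds the additive group in $\bAut(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $L=\{a,b,c\}$ be a line. If $L$ lies in a subspace of type $D_4$, then $\delta(a,b)=0$ for all derivations by Corollary~\ref{cor:D4}. Suppose that it does not.

If $L$ is vertical, let $N\leq T$ be the normal closure of $ab$. This is a non-trivial $3$-group, so some $\chi\in\Hom(N,\F)$ is non-zero on a conjugate of $ab$. After conjugating, we may assume that $\chi(ab)\neq0$. Then $d_\chi$ has $\delta(a,b)\neq0$.

If $L$ is horizontal, then $\overline\Pi$ is of symmetric type by Proposition~\ref{prop:structure}. If $\Pi=\overline\Pi$, take $D_{a,b}$ and use Lemma~\ref{lem:basic}. Otherwise, let $a$ lie in the cell $\{1,2\}$, and apply Lemma~\ref{lem:horizontal} with constant functions $f_{ij}=\mu_i-\mu_j$, where $\mu_1\neq\mu_2$. This proves the first statement.

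Condition (iv) implies that there are no vertical lines, so it implies (iii) by Proposition~\ref{prop:structure}. Corollary~\ref{cor:D4} shows that (iii) implies (ii). Since $\Der(M)$ is the Lie algebra of $\bAut(M)$, (ii) implies (i). Finally, (i) implies (iv) by Lemma~\ref{lem:basic} and Proposition~\ref{prop:infinite}.
\end{proof}

\begin{example}\label{ex:unitary}
The group $G=3^{10}{:}(2\times\mathrm{SU}_5(2))$ is generated by a class of $1485=165\cdot9$ transpositions; this is the smallest member of the class PR11 in \cite{CH,HS}. The subgroup $O_3(G)=3^{10}$ is an irreducible module, and its orbits have size $9$. So $\Pi$ has no solid line by Corollary~\ref{cor:existence}, while $\bAut(M)$ has positive dimension by Theorem~\ref{thm:finite}.
\end{example}

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

\begin{definition}\label{def:roots}
Let $V$ be an $\F_3$-vector space with a symmetric bilinear form $\langle\cdot,\cdot\rangle$. Let $\Phi\subset V$ be a finite non-empty set of vectors with $\langle\alpha,\alpha\rangle=2$, closed under the reflections $\beta\mapsto\beta-\langle\beta,\alpha\rangle\alpha$ for $\alpha\in\Phi$. The pairs $\pm\alpha$ are the points of a Fischer space $\Pi(\Phi)$, whose lines come from the triples of distinct vectors with sum zero. We assume that $\Pi(\Phi)$ is connected and has no vertical lines; a single point is allowed. We say that $\Phi$ is of symmetric type if $\Pi(\Phi)$ is.

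The \emph{root module} $\Lambda$ is the $\F_3$-space generated by symbols $[\alpha]$, $\alpha\in\Phi$, subject to $[-\alpha]=-[\alpha]$, and to $[\alpha]+[\beta]+[\gamma]=0$ whenever $\alpha+\beta+\gamma=0$. We put $r=\dim\Lambda$. For an elementary abelian group $A$ of order $3^h>1$, we let $\Pi(\Phi,A)$ be the Fischer space obtained in the same way from $\Phi\times A\subset V\oplus A$, with $A$ in the radical of the form.
\end{definition}

For example, $\Phi$ can be the reduction modulo $3$ of an irreducible simply laced root system other than $A_2$, and then $r$ is its rank. From now on $\Pi=\Pi(\Phi,A)$. Its cells are the images of the sets $\{\alpha\}\times A$, so $\overline\Pi=\Pi(\Phi)$. If $\Pi(\Phi)$ is the space of $S_n$, choose signs along a path of $n-1$ generating transpositions so that consecutive roots have inner product $-1$. This identifies $\Phi$ with the root system $A_{n-1}$. Then $r=n-1$ and $\Pi=W(A,n)$.

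\begin{lemma}\label{lem:upper}
The vertical derivations of $M$ form a space of dimension at most $(r+h)(3^h-1)/2$.
\end{lemma}
\begin{proof}
Let $d$ be a vertical derivation. For $u\in\Phi\times A$ and $0\neq t\in A$, put $\delta_t(u)=\delta(\pm u,\pm(u+t))$. By \eqref{D0} we have $\delta_{-t}=-\delta_t$, and hence $\delta_t(-u)=-\delta_t(u)$. If $u+v+w=0$, then the reflection in $v$ maps $\pm(w+t)$ to $\pm(u-t)$. So \eqref{D1v} gives
\[
\delta_t(u)+\delta_t(v)+\delta_t(w)=0.
\]
On vertical lines this says that $\delta_t(\alpha,g)=\mu(\alpha)+\lambda_\alpha(g)$ with $\lambda_\alpha\in\Hom(A,\F)$, and we have $\lambda_{-\alpha}=\lambda_\alpha$. The horizontal lines and connectedness show that $\lambda_\alpha$ is independent of $\alpha$ and that $\mu\in\Hom(\Lambda,\F)$. So each of the $(3^h-1)/2$ pairs $\pm t$ contributes at most $r+h$ parameters.
\end{proof}

Let $R=\F[A]$, with augmentation $\varepsilon$, augmentation ideal $I$, and involution $q\mapsto\bar q$ inverting the elements of $A$. Its $(-1)$-eigenspace $R^-$ has dimension $(3^h-1)/2$. For a commutative $\F$-algebra $K$, put
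\[
\bU(K)=\{u\in1+I\otimes K\mid u\bar u=1\}.
\]
The Cayley transform $y\mapsto(1+y)(1-y)^{-1}$ identifies the affine space $R^-$ with $\bU$. Every element of $I\otimes K$ has cube zero, so $\bU$ has exponent $3$ and $\Hom(\Lambda,\bU)\cong\bU^r$.

If $g_1,\dots,g_h$ is a basis of $A$ and $y_i=g_i-\bar g_i$, then $R=\F[y_1,\dots,y_h]/(y_1^3,\dots,y_h^3)$. An element of $\bAut(R,-)(K)$ is given by any choice of images of the $y_i$ in $R^-\otimes K$ with invertible linear part. So $\bAut(R,-)$ is a dense open subscheme of $(R^-)^h$, and it preserves $\varepsilon$. Hence $\bH$ is smooth and connected of dimension $(r+h)(3^h-1)/2$.

\begin{lemma}\label{lem:lower}
The group $\bH$ embeds in $\bAut(M)$, and it preserves the span of each cell.
\end{lemma}
\begin{proof}
Define linear maps $x_\alpha\colon R\to M$ by $x_\alpha(g)=\pm(\alpha,g)$ for $g\in A$, so that $x_{-\alpha}(q)=x_\alpha(\bar q)$. Then $x_\alpha(q)\cdot x_\beta(q')=0$ if $\langle\alpha,\beta\rangle=0$, and
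\begin{equation}\label{eq:Rproduct}
x_\alpha(q)\cdot x_\beta(q')=\varepsilon(q')x_\alpha(q)+\varepsilon(q)x_\beta(q')-x_\gamma(\overline{qq'})\qquad\text{if }\alpha+\beta+\gamma=0.
\end{equation}
This includes the case $\alpha=\beta=\gamma$, and these formulas determine the product of $M$.

Let $(u,\varphi)\in\bH(K)$ act by $x_\alpha(q)\mapsto x_\alpha(u([\alpha])\varphi(q))$. This is well defined because $u(-[\alpha])=\overline{u([\alpha])}$. It preserves \eqref{eq:Rproduct} because $\overline{u([\alpha])u([\beta])}=u([\gamma])$. Taking $q=1$ recovers $u$, and then $\varphi$, so the action is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Recall that $\dim\bAut(M)\leq\dim\Der(M)$, with equality if and only if $\bAut(M)$ is smooth.

Suppose that $\Phi$ is not of symmetric type. By Proposition~\ref{prop:structure} and Corollary~\ref{cor:D4}, every derivation is vertical. Lemmas~\ref{lem:upper} and~\ref{lem:lower} then give $\dim\Der(M)\leq\dim\bH\leq\dim\bAut(M)$. This proves smoothness and (i).

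Now let $\Pi=W(A,n)$. The functions
\[
f_{ij}\bigl([(i,g),(j,g')]\bigr)=\mu_i-\mu_j+\lambda(g-g'),\qquad\mu_i\in\F,\quad\lambda\in\Hom(A,\F),
\]
satisfy the assumptions of Lemma~\ref{lem:horizontal}. They give a space of derivations $d_f$ of dimension $n-1+h=r+h$. By Lemma~\ref{lem:wreath}, every derivation is the sum of some $d_f$ and a vertical derivation. So $\dim\Der(M)\leq r+h+\dim\bH$.

Each $d_f$ takes values in the span $Z$ of the sums of the cells. We have $Z\cdot Z=0$ by \eqref{eq:Rproduct}. We also have $d_f(Z)=0$, since a cell is a disjoint union of vertical lines. Hence the maps $\id+d_f$ form a subgroup $\bE\cong\mathbb{G}_a^{r+h}$ of $\bAut(M)$. It meets $\bH$ trivially, because $\bH$ preserves the span of each cell. Thus $\dim\bAut(M)\geq r+h+\dim\bH$. It follows that $\bAut(M)$ is smooth and that $\bE$ and $\bH$ generate its identity component.

Finally, the $d_f$ are exactly the derivations that map the span of each cell into the span of the other cells. So $\bH$ normalizes $\bE$, which proves (ii).
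\end{proof}

\end{document}
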